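\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fri}{\mathfrak i}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
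\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fR}{\mathfrak R}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}

\title{Optimal affine fibrations of coadjoint orbits and\\ a Jordan--H\"older theorem for symplectic induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mykytyuk showed that each ideal of a Lie algebra fibres every coadjoint orbit into isotropic affine subspaces. We study all invariant fibrations into isotropic affine subspaces whose symplectic orthogonal is integrable, whether or not they come from ideals. For every orbit of every connected real or complex Lie group we determine the largest possible dimension of the fibre. Every maximal fibration reduces the orbit to the product of a symplectic vector space and an orbit of a semisimple group, and the second factor does not depend on the fibration. For complex Lie groups and real algebraic groups the first factor is unique too, so all maximal fibrations have fibres of the same dimension. This last statement fails for a five-dimensional real solvable group.
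\end{abstract}

\section{Introduction}

Let $G$ be a connected Lie group over $\F=\R$ or $\C$. Subspaces and dimensions are taken over $\F$. Fix $\sigma\in\fg^*$, and put
\[
\cO=G\sigma,\qquad \Gamma=G_\sigma,\qquad B(x,y)=\sigma([x,y]).
\]
For a subspace $\fh\subset\fg$, let $\fh^\sigma\subset\fg$ be its $B$-orthogonal and $\fh^\perp\subset\fg^*$ its annihilator. For a subalgebra $\fh$, let $e^\fh$ be the corresponding connected subgroup of $G$.

The main theorem of Mykytyuk \cite[Theorem 18]{My} says that, for each ideal $\fri$ of $\fg$, the orbit $\cO$ is an equivariant bundle whose fibres are isotropic affine subspaces of $\fg^*$. The fibre through $\sigma$ is $\sigma+(\fri+\fri^\sigma)^\perp$, and the base is a bundle of coadjoint orbits of a reduced algebra. These fibrations are examples of the following notion.

\begin{definition}
A \emph{ruling} of $\cO$ is a $G$-invariant foliation whose leaves are isotropic affine subspaces of $\fg^*$ and whose symplectic orthogonal distribution is integrable. Its \emph{rank} is the dimension of its leaves. It is \emph{maximal} if its leaves are not properly contained in those of another ruling.
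\end{definition}

Rulings correspond to \emph{admissible} subalgebras (Lemma~\ref{l:adm}). These are the $\Gamma$-stable subalgebras $\fh$ such that
\begin{equation}\label{e:adm}
\fh^{\sigma'}\subset\fh\qquad\text{for all }\sigma'\in\sigma+\fh^\perp .
\end{equation}
This is a form of the condition that $\fh$ be coisotropic and satisfy Pukanszky's condition. The leaf through $\sigma$ is $\sigma+\fh^\perp$, so maximal rulings correspond to minimal admissible subalgebras. The \emph{reduced orbit} $\cO_\fh\subset\fh^*$ is the $e^\fh$-orbit of $\sigma|_\fh$. Mykytyuk's theorem is the case $\fh=\fri+\fri^\sigma$.

We determine how large the fibres can be, what remains when they cannot be enlarged, and to what extent the answer depends on the choices made.

\subsection*{Previous results}

Besides \cite{My}, which generalizes Rawnsley's description for semidirect products \cite{Ra}, the strongest results we know of are the following.

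\begin{itemize}
\item Duflo \cite[Chapter I]{Du} parametrizes the coadjoint orbits of an \emph{algebraic} group by forms of unipotent type and orbits of reductive groups. In effect he constructs particular rulings whose reduced orbits are built from an orbit of a unipotent group and an orbit of a reductive group.
\item Duval, Elhadad and Tuynman \cite{DET} relate Pukanszky's condition to symplectic induction. Ziegler \cite[(3.9), (5.1)]{Zi} shows that the presentations $\cO\cong\Ind_H^GY$ come, up to conjugacy, exactly from the closed subgroups $H\supset\Gamma$ with admissible Lie algebra. Using \cite{IZ}, he develops the Mackey analysis for any closed normal subgroup. He applies his theory to show that orbits of exponential groups are induced from points and that orbits of reductive groups are parabolically induced. Further classes of orbits that are vector bundles are found in \cite{BGR}.
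\item Uniqueness theorems are known in two neighbouring settings: for symplectic Lie groups (Baues and Cort\'es \cite{BC}) and for characters of finite groups (Dade and Loukaki \cite{DL}). Both compare only reductions made by successive \emph{normal} subgroups.
\end{itemize}

To our knowledge, neither the largest rank of a ruling of a general orbit nor a comparison of arbitrary maximal rulings has been obtained before.

\subsection*{The invariants of an orbit}

A \emph{symplectic module} is a symplectic vector space $(W,\omega)$ with a family $\Sigma$ of operators, each lying in $Sp(W)$ or $\mathfrak{sp}(W)$. It is \emph{anisotropic} if it has no nonzero isotropic submodule. If $I$ is a maximal isotropic submodule, then $\dim I$ is the \emph{Witt index} and $\an(W;\Sigma)=I^\omega/I$ is the \emph{anisotropic kernel}. Neither depends on $I$ (Lemma~\ref{l:witt}).

Following the pattern of Duflo's construction, put
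\begin{equation}\label{e:seq}
\fg_0=\fg,\qquad \fg_{i+1}=\fn_i+(\fg_i\cap\fn_i^\sigma),
\end{equation}
where $\fn_i$ is the nilradical (largest nilpotent ideal) of $\fg_i$. The sequence stabilizes at a subalgebra $\fb$, with nilradical $\fn$. Put $\fb_\nu=\fb\cap\fn^\sigma$ and $\fn_\nu=\fn\cap\fn^\sigma$; these are the stabilizers of $\nu=\sigma|_\fn$. Then $\fb=\fn+\fb_\nu$, and we obtain the following $\Gamma$-invariant data.

\begin{itemize}
\item The quotient $\fb/\fn=\fb_\nu/\fn_\nu$ is reductive. Write it as $\fs\oplus E$, with $\fs$ semisimple and $E$ central. The form $B|_{\fb_\nu}$ descends to a 2-cocycle $\bar B$ on it. By the cocycle identity and Whitehead's lemma,
\[
\bar B(x+e,x'+e')=\lambda([x,x'])+\beta(e,e')
\]
for a unique $\lambda\in\fs^*$ and a unique alternating form $\beta$ on $E$.

\item Write $\lambda=\kappa(X,\cdot)$, where $\kappa$ is the Killing form of $\fs$. Let $\fc\subset\fs$ be the centralizer of the semisimple part $X_s$. Let $\fa$ be the real vector space of $\Gamma$-fixed elements of the centre of $\fc$ that have real eigenvalues on $\fs$. Let $\fm$ be the centralizer of $\fa$ in $\fs$. Put
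\[
\fm'=[\fm,\fm],\qquad \lambda'=\lambda|_{\fm'},\qquad \cY=\text{the coadjoint orbit of $\lambda'$ in $(\fm')^*$}.
\]

\item The space $W=\fn/\fn_\nu$ is a symplectic module for $\fb_\nu$ and $\Gamma$. For a subalgebra $\fx\subset\fs\oplus E$, let $\tilde\fx$ be its preimage in $\fb_\nu$. Put
\[
W[\fx]=\an(W;\tilde\fx,\Gamma),\qquad V=W[\fm'].
\]
By Lemma~\ref{l:witt}(b), $\fn_\nu$ acts trivially on $W[\fx]$, so this is a module for $\fx$ and $\Gamma$.
\end{itemize}

\subsection*{New results}

Theorems A and B hold for every coadjoint orbit of every connected real or complex Lie group.

\begin{mainthm}[Structure of all maximal rulings]\label{t:A}
Let $\fh$ be the subalgebra of any maximal ruling of $\cO$. Then $H=\Gamma e^\fh$ is closed, and the leaves are the fibres of an equivariant bundle $\cO\to G\times_H\cO_\fh$. There are a $\Gamma$-equivariant Lie algebra isomorphism and a $\Gamma$-equivariant symplectomorphism
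\[
\fh/\rad\fh\cong\fm',\qquad \cO_\fh\cong U\times\cY ,
\]
where $U$ is a symplectic $(\fm',\Gamma)$-module with anisotropic kernel $V$.
\end{mainthm}

\begin{mainthm}[The optimal rank]\label{t:B}
The largest rank of a ruling of $\cO$ is
\[
d(\cO)=\tfrac12\Bigl(\dim\cO-\dim\cY-\min_\Lambda\dim W[\fm\oplus\Lambda]\Bigr),
\]
where $\Lambda$ runs over the maximal isotropic subspaces of $(E,\beta)$.
\end{mainthm}

Call $\fg$ \emph{splittable} if $\ad\fg$ contains the semisimple part of each of its elements. Lie algebras of linear algebraic groups and perfect Lie algebras are splittable.

\begin{mainthm}[Jordan--H\"older theorem]\label{t:C}
Suppose that $\F=\C$, or that $\fg$ is splittable. Then $U\cong V$ in Theorem~\ref{t:A}. Thus all maximal rulings have the same reduced orbit $V\times\cY$ and the same rank
\[
d(\cO)=\tfrac12(\dim\cO-\dim\cY-\dim V).
\]
In particular every ruling, including each of Mykytyuk's, can be enlarged to one of rank $d(\cO)$.
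\end{mainthm}

In the language of \cite{Zi}, Theorems \ref{t:A} and \ref{t:C} say that, for these groups, the inducing orbit $Y$ in a presentation $\cO\cong\Ind_H^GY$ with $H$ minimal is always $V\times\cY$. Theorem~\ref{t:C} is false for general real groups (Example~\ref{x:five}).

\begin{maincor}\label{c:D}
\begin{enumerate}
\item[(a)] For any $G$, the orbit $\cO$ has a Lagrangian ruling (equivalently, $\sigma$ has a $\Gamma$-stable Pukanszky polarization over $\F$) if and only if $\lambda'=0$ and $W[\fm\oplus\Lambda]=0$ for some $\Lambda$.
\item[(b)] Under the hypothesis of Theorem~\ref{t:C}, suppose that $\lambda'=0$. Then $d(\cO)$ is the Witt index of the $\Gamma$-module $T_\sigma\cO$. Thus no invariant isotropic distribution on $\cO$, integrable or not, has larger rank than a maximal ruling.
\item[(c)] One has $\lambda'=0$ if $G$ is solvable, and also if $\F=\C$ and $\cO$ is closed.
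\end{enumerate}
\end{maincor}

The main step is Proposition~\ref{p:compare}. It moves an arbitrary minimal admissible subalgebra down the sequence \eqref{e:seq}, keeping its Levi quotient and the anisotropic kernel of an associated symplectic module.

\section{Preliminaries}

We use the following standard facts (\cite[Chapter I, \S5]{Bou}, \cite[\S7]{Bor}).

\begin{enumerate}
\item[(F1)] For any Lie algebra $\fk$, the ideal $[\fk,\rad\fk]$ acts nilpotently in every finite-dimensional module. The nilradical of $\fk$ is the set of $\ad$-nilpotent elements of $\rad\fk$. The nilpotent operators in a solvable linear Lie algebra form an ideal.
\item[(F2)] The derived algebra of a linear Lie algebra is algebraic, and an algebraic Lie algebra contains the semisimple parts of its elements. In particular $(\ad y)_s$ is an inner derivation for each $y\in[\fg,\fg]$.
\item[(F3)] The algebraic hull of a solvable Lie algebra of derivations is again a solvable Lie algebra of derivations. If the algebra maps a subspace $F_1$ into $F_2\subset F_1$, so does its hull.
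\end{enumerate}

The semisimple part of an operator is a polynomial in that operator without constant term. Since $G$ is connected, $\Gamma$ acts trivially on $\fg/[\fg,\fg]$.

The next two lemmas are essentially known (for the first, see \cite{Du,My,Zi}). We include the short proofs.

\begin{lemma}\label{l:adm}
\begin{enumerate}
\item[(a)] If a subalgebra $\fh$ satisfies \eqref{e:adm}, then $\fh^\sigma$ is the stabilizer of $\sigma|_\fh$ in $\fh$, the group $e^{\fh^\sigma}$ is transitive on $\sigma+\fh^\perp$, and
\begin{equation}\label{e:dim}
\dim\cO=2\codim\fh+\dim\cO_\fh .
\end{equation}
\item[(b)] Rulings correspond bijectively to admissible subalgebras, the leaf through $\sigma$ being $\sigma+\fh^\perp$.
\item[(c)] Let $\fh\subset\fk$ be $\Gamma$-stable subalgebras. Then $\fh$ is admissible if and only if $\fk$ is admissible and $\fk\cap\fh^{\sigma'}\subset\fh$ for all $\sigma'\in\sigma+\fh^\perp$.
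\item[(d)] If $\fk$ is admissible and $\fri$ is a $\Gamma$-stable ideal of $\fk$, then $\fri+(\fk\cap\fri^\sigma)$ is admissible.
\item[(e)] Let $\fh$ be admissible. Let $\fx$ be a Lie algebra of derivations acting completely reducibly on $\fg$, with $\fx\fh\subset\fh\cap\ker\sigma$. Then some $e^{\fh^\sigma}$-conjugate of $\fx$ annihilates $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\tau=\sigma|_\fh$ and $\sigma'\in\sigma+\fh^\perp$. Then $\fh^{\sigma'}=\fh\cap\fh^{\sigma'}=\fh_\tau$. Also $\fg_{\sigma'}\subset\fh$, so $\fh^\perp\subset\fg_{\sigma'}^\perp=\fg\sigma'$. Hence $\fh_\tau\sigma'=\fh^\perp\cap\fg\sigma'=\fh^\perp$. All orbits of $e^{\fh_\tau}$ in the connected space $\sigma+\fh^\perp$ are therefore open, so there is only one. Finally $\dim\fh^\sigma/\fg_\sigma=\codim\fh$, which gives \eqref{e:dim}.

(b) Write the leaf of a ruling through $\sigma$ as $\sigma+\fh^\perp$, with $\fh$ a $\Gamma$-stable subspace. At a point $\sigma'$ of this leaf, $\fh^\perp\subset\fg\sigma'$. So $\fg_{\sigma'}\subset\fh$, the tangent space of the leaf is $\fh^{\sigma'}\sigma'$, and its symplectic orthogonal is $\fh\sigma'$. Thus isotropy means \eqref{e:adm}, and integrability of the orthogonal distribution means that $\fh$ is a subalgebra. Conversely, if $\fh$ is admissible, the $\Gamma$-stable subalgebra $\fh^\sigma$ defines an invariant foliation. By (a), its leaf through $\sigma$ is $\sigma+\fh^\perp$.

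(c) Necessity follows from $\fk^{\sigma'}\subset\fh^{\sigma'}$. For sufficiency, let $\sigma'\in\sigma+\fh^\perp$. By (a) applied inside $\fk$, an element of $e^\fh$ moves $\sigma'$ into $\sigma+\fk^\perp$. Hence $\fk^{\sigma'}\subset\fk$, and so $\fk^{\sigma'}\subset\fk\cap\fh^{\sigma'}\subset\fh$. Taking orthogonals gives $\fh^{\sigma'}\subset\fk+\fg_{\sigma'}=\fk$. Therefore $\fh^{\sigma'}\subset\fh$.

(d) If $\sigma'=\sigma$ on $\fri$, then $\fk\cap\fri^{\sigma'}=\fk\cap\fri^\sigma$. Apply (c).

(e) The point of $\sigma+\fh^\perp$ that vanishes on an $\fx$-stable complement of $\fh$ is annihilated by $\fx$. Apply (a).
\end{proof}

\begin{lemma}\label{l:witt}
Let $(W,\Sigma)$ be any symplectic module.
\begin{enumerate}
\item[(a)] The module $\an(W;\Sigma)$ is well defined up to isomorphism. It does not change when $W$ is replaced by $J^\omega/J$ for an isotropic submodule $J$. Its dimension does not decrease when $\Sigma$ is enlarged.
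\item[(b)] Let $\fN\subset\mathfrak{sp}(W)$ be a Lie algebra of nilpotent operators normalized by $\Sigma$. Then $\fN$ acts trivially on $\an(W;\Sigma,\fN)$, and this module is isomorphic to $\an(W;\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $I,J$ be maximal isotropic submodules. Since $I+(J\cap I^\omega)$ is isotropic, $J\cap I^\omega\subset I$. Likewise $I\cap J^\omega\subset J$. Taking orthogonals in the first inclusion gives $I^\omega=I+(I^\omega\cap J^\omega)$. Hence $I^\omega/I\cong(I^\omega\cap J^\omega)/(I\cap J)$, which is symmetric in $I$ and $J$. The other assertions follow because every isotropic submodule lies in a maximal one.

(b) Let $M=\an(W;\Sigma,\fN)$. The submodule $\fN M$ is orthogonal to the submodule of invariants $M^\fN$. Their intersection is isotropic, hence zero. By Engel's theorem, $\fN M=0$. So $M$ is already anisotropic for $\Sigma$, and (a) applies.
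\end{proof}

\section{Constructing admissible subalgebras}

Call an admissible subalgebra $\fb$ with nilradical $\fn$ \emph{stationary} if $\fb=\fn+(\fb\cap\fn^\sigma)$. The limit of \eqref{e:seq} is stationary, by Lemma~\ref{l:adm}(d). The data $\fs,\lambda,E,\beta,\fa,\fm$ make sense for any stationary subalgebra, and in this section $\fb$ is an arbitrary one.

Call a subalgebra of $\fs$ \emph{$\lambda$-admissible} if it is $\Gamma$-stable and satisfies \eqref{e:adm} for $(\fs,\lambda)$. For $a\in\fa$, let $\fp(a)$ be the sum of the eigenspaces of $\ad a$ in $\fs$ with eigenvalues $\geq0$.

\begin{lemma}\label{l:ss}
The $\lambda$-admissible subalgebras are the parabolic subalgebras $\fp(a)$, $a\in\fa$. All of them contain $\fm$. The minimal ones are those for which the centralizer of $a$ is $\fm$.
\end{lemma}

\begin{proof}
Let $\fp$ be $\lambda$-admissible, with Killing orthogonal $\fu$. By Lemma~\ref{l:adm}(a), $X+\fu$ lies in one adjoint orbit. For $u\in\fu$ the traces of the powers of $\ad(X+tu)$ are thus independent of $t$, so $u$ is nilpotent. In particular $\kappa|_\fu=0$, so $\fu\subset\fp$. Since $[\fp,\fu]\subset\fu$, the space $\fu$ is a subalgebra of nilpotent elements. Over $\C$ it lies in the nilradical of a Borel subalgebra. Hence $\fp$ is parabolic, and $\fu=[\fp,\rad\fp]$.

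By \eqref{e:adm}, $\fp$ contains the centralizer of each element of $X+\fu$. In particular $X\in\fp$. Choose $X'\in X+\fu$ in a reductive Levi factor of $\fp$. Then $\ad X'$ is injective on the opposite nilradical, hence invertible on $\fs/\fp$. All elements of $X+\fu$ have the same eigenvalues on $\fs/\fp$. So $\fp$ contains the generalized kernel $\fc$ of $\ad X$.

Define $a\in\fc$ by $\kappa(a,y)=\tr(\ad y|_\fu)$ for $y\in\fc$. This element is $\Gamma$-fixed and central in $\fc$. With respect to a Cartan subalgebra of $\fc$, it is dual to the sum of the roots of $\fu$. Hence $a\in\fa$ and $\fp=\fp(a)$.

Conversely, let $\fp=\fp(a)$, with Killing orthogonal $\fu$. Then $\fp\supset\fc\ni X$, so every $X'\in X+\fu$ is invertible on $\fs/\fp$. Thus $[X',y]\in\fu$ implies $y\in\fp$, which is \eqref{e:adm}.

Finally, a generic $a'\in\fa$ near $a$ has centralizer $\fm$ and satisfies $\fp(a')\subset\fp(a)$. All such $\fp(a')$ have dimension $\frac12(\dim\fs+\dim\fm)$.
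\end{proof}

If $\F=\C$, the centre of $\fc$ is the complexification of its elements with real eigenvalues. So $X_s\in\fa+i\fa$ and $\fm=\fc$. In this case $\cY$ is a nilpotent orbit.

\begin{lemma}\label{l:triv}
Let $\gamma$ be an automorphism of $\fg$ that preserves $\sigma$ and $\fb$ and acts trivially on $\fg/[\fg,\fg]$. Then $\gamma$ acts trivially on $E/\ker\beta$.
\end{lemma}

\begin{proof}
Let $x\in\tilde E$ and $y=\gamma x-x\in\tilde E\cap[\fg,\fg]$. By (F2), $(\ad y)_s=\ad y'$ for some $y'\in\fg$. The operator $\ad y$ maps $\fb$ into $\fn$ and $\fn$ into $\fn\cap\ker\sigma$. Hence so does $\ad y'$. By semisimplicity,
\[
[y',\fb]=[y',[y',\fb]]\subset\ker\sigma ,
\]
so $y'\in\fb^\sigma\subset\fb$. The element $y-y'$ is $\ad$-nilpotent and central modulo $\fn$, so it lies in $\fn$ by (F1). Thus $y$ has the same class in $\fb/\fn$ as $y'$, and this class lies in $\ker\bar B$.
\end{proof}

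\begin{lemma}\label{l:between}
The admissible subalgebras $\fk$ with $\fn\subset\fk\subset\fb$ are those with $\fk/\fn=\fp\oplus C$, where $\fp$ is $\lambda$-admissible and $C\subset E$ is a subspace containing its $\beta$-orthogonal $C^\beta$.
\end{lemma}

\begin{proof}
Let $\fk$ be a $\Gamma$-stable subalgebra between $\fn$ and $\fb$, and put $\bar\fk=\fk/\fn$. Let $\sigma'\in\sigma+\fk^\perp$, and let $\xi$ be the form on $\fb/\fn$ induced by $\sigma'-\sigma$. Since $\fb\cap\fn^{\sigma'}=\fb_\nu$, the space $\fb\cap\fk^{\sigma'}$ is the preimage in $\fb_\nu$ of the orthogonal of $\bar\fk$ for $\bar B+\xi([\cdot,\cdot])$. By Lemma~\ref{l:adm}(c), $\fk$ is admissible if and only if $\bar\fk$ contains this orthogonal for every $\xi$ vanishing on $\bar\fk$.

The listed subalgebras have this property, and they are $\Gamma$-stable by Lemma~\ref{l:triv}. Conversely, if $\bar\fk$ has the property, so does $\bar\fk+E=\fp\oplus E$. Thus $\fp$ is $\lambda$-admissible, say $\fp=\fp(a)$. We have $\fp=[\fp,\fp]+\fz$, where $\fz$ is the centre of the centralizer of $a$. Now $[\fp,\fp]=[\bar\fk,\bar\fk]$, and $\fz$ commutes with $X$, so $\fz\subset\ker\bar B\subset\bar\fk$. Hence $\bar\fk=\fp\oplus C$ for some $C$, and $C^\beta\subset C$.
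\end{proof}

\begin{lemma}\label{l:realize}
Let $\fk$ be admissible and $\fri$ a nilpotent $\Gamma$-stable ideal of $\fk$. Put $\fl=\fk\cap\fri^\sigma$ and $\fri_0=\fri\cap\fri^\sigma$, and suppose that $\fk=\fri+\fl$. Let $w$ be the Witt index of the $(\fl,\Gamma)$-module $\fri/\fri_0$. Then $\fk$ contains an admissible subalgebra of codimension $w$ in $\fk$. If $w=0$, then $[\fri,\fri]\subset\fri_0$.
\end{lemma}

\begin{proof}
Suppose that $w>0$ or $[\fri,\fri]\not\subset\fri_0$. We find a $B$-isotropic $\Gamma$-stable ideal $\fj\subset\fri$ of $\fk$ that is not contained in $\fri_0$. If $[\fri,\fri]\subset\fri_0$, take the preimage of a nonzero isotropic submodule. Otherwise take the last term $\fj$ of the lower central series of $\fri$ that is not contained in $\fri_0$. It is isotropic, because $\fj\subset[\fri,\fri]$ and $\sigma([\fj,[\fri,\fri]])\subset\sigma([[\fj,\fri],\fri])=0$.

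The image $J$ of $\fj$ in $\fri/\fri_0$ is a nonzero isotropic submodule. This proves the last assertion.

For the first assertion, use induction on $w$. By Lemma~\ref{l:adm}(d), $\fk_1=\fk\cap\fj^\sigma$ is admissible. It equals $\fri_1+\fl$, where $\fri_1=\fri\cap\fj^\sigma$, and it has codimension $\dim J$ in $\fk$. The pair $(\fk_1,\fri_1)$ satisfies the hypotheses, with $\fk_1\cap\fri_1^\sigma=\fl+\fj$ and with module $J^\omega/J$. The ideal $\fj$ acts nilpotently on this module. By Lemma~\ref{l:witt}, the new Witt index is $w-\dim J$.
\end{proof}

\section{Minimal admissible subalgebras}

For an admissible subalgebra $\fh$ put
\[
\fq=\rad\fh,\qquad \fl=\fh\cap\fq^\sigma,\qquad \fr=\fq\cap\fq^\sigma,\qquad U(\fh)=\fq/\fr .
\]
We add the subscript $\fh$ when necessary. Call $\fh$ \emph{balanced} if $\fh=\fq+\fl$. Equivalently, $\fh$ has a Levi subalgebra $\fs_0$ with $B(\fs_0,\fq)=0$.

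Let $\fh$ be balanced. Then $\fl=\fs_0\ltimes\fr$ and $\fr\subset\fh^\sigma\subset\fl$. The form $B|_\fl$ descends to $\fl/\fr=\fh/\fq$, where it equals $\lambda_\fh([\cdot,\cdot])$ for a unique $\lambda_\fh\in(\fh/\fq)^*\subset\fh^*$. The form $f=\sigma|_\fh-\lambda_\fh$ vanishes on $[\fl,\fl]$ and on $[\fl,\fq]$, so it is $\fl$-invariant. Let $\cY_\fh$ be the coadjoint orbit of $\lambda_\fh$.

\begin{proposition}\label{p:min}
Let $\fh$ be a minimal admissible subalgebra, with nilradical $\fri$, and let $U=U(\fh)$.
\begin{enumerate}
\item[(a)] $\fh$ is balanced, $\fq=\fri+\fr$, and $\fh/\fq$ has no proper $\lambda_\fh$-admissible subalgebra.
\item[(b)] $U$ is anisotropic for $(\fl,\Gamma)$, and $[\fl,\fr]$ acts trivially on it. In particular $U$ is a module for $\fh/\fq=[\fl,\fl]/[\fl,\fr]$.
\item[(c)] $\cO_\fh$ contains $f+\cY_\fh$ and is $\Gamma$-equivariantly symplectomorphic to $U\times\cY_\fh$.
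\item[(d)] $H=\Gamma e^\fh$ is closed, with Lie algebra $\fh$. The leaves of the ruling are the fibres of $\cO\to G\times_H\cO_\fh$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By minimality and Lemma~\ref{l:adm}(d), $\fh$ is stationary. Apply Lemma~\ref{l:between} with $\fh$ in place of $\fb$. By minimality, its form $\beta$ is zero and its semisimple quotient has no proper $\lambda$-admissible subalgebra. Put $\fl_1=\fh\cap\fri^\sigma$. Then $\fq=\fri+(\fq\cap\fl_1)$, and $\beta=0$ gives $B(\fl_1,\fq\cap\fl_1)=0$. Hence $\fl_1=\fl$, and (a) follows.

(b) By (a), $U=\fri/\fri_0$, where $\fri_0=\fri\cap\fri^\sigma$. By minimality and Lemma~\ref{l:realize}, $U$ is anisotropic and $[\fri,\fri]\subset\fri_0$. By (F1) and Lemma~\ref{l:witt}(b), $[\fl,\fr]$ acts trivially.

(c) Let $\tau=\sigma|_\fh$. The space $\fri_0$ is an ideal of $\fh=\fri+\fl$, and $\tau([\fh,\fri_0])=0$. So the affine space
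\[
Z=\{\eta\in\fh^*:\eta=\tau\text{ on }\fri_0\}
\]
is $e^\fh$-stable, and $\fri_0$ acts trivially on it. Since $\fri/\fri_0$ is abelian, the vector group $U$ acts on $Z$. An element $u$ changes $\eta|_\fri$ by $-B(u,\cdot)$. Therefore the action map
\[
U\times\{\eta\in\fh^*:\eta=\tau\text{ on }\fri\}\longrightarrow Z
\]
is a $\Gamma$-equivariant diffeomorphism. As $e^\fl\tau=f+\cY_\fh$, it maps $U\times(f+\cY_\fh)$ onto $\cO_\fh=e^\fri e^\fl\tau$. For $\eta\in f+\cY_\fh$, $u,u'\in\fri$ and $x,x'\in\fl$ we have
\[
\eta([u,u'])=B(u,u'),\qquad \eta([u,x])=0,\qquad \eta([x,x'])=(\eta-f)([x,x']).
\]
So the orbit form agrees with the product form along $0\times(f+\cY_\fh)$. By $U$-invariance they agree everywhere.

(d) Coadjoint orbits of semisimple Lie algebras are locally closed. By the proof of (c), $\cO_\fh$ is locally closed in $\fh^*$. By Lemma~\ref{l:adm}(a), $H$ is the set of elements $g$ of the normalizer of $\fh$ such that $g\tau\in\cO_\fh$. So $H$ is a locally closed subgroup, hence closed. Its Lie algebra is $\fh$, because $\fg_\sigma\subset\fh$ and $\Gamma$ has countably many components. Finally $H_\tau\sigma=\sigma+\fh^\perp$, so the leaves are the fibres of $G/\Gamma\to G/H_\tau=G\times_H\cO_\fh$.
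\end{proof}

\section{Comparison with the canonical subalgebra}

From now on $\fb$ is again the limit of \eqref{e:seq}.

Let $\fh$ be balanced, and let $\Delta\supset\Ad\Gamma$ be a group of automorphisms of $\fg$ preserving $\sigma$ and $\fh$. Put
\[
V_\Delta(\fh)=\an(U(\fh);[\fl,\fl],\Delta).
\]
By (F1) and Lemma~\ref{l:witt}(b), $[\fl,\fr]$ acts trivially on $V_\Delta(\fh)$. So this is a module for $\fh/\fq$ and $\Delta$, and
\begin{equation}\label{e:levi}
V_\Delta(\fh)\cong\an(U(\fh);\fs_0,\Delta)\qquad\text{for every Levi subalgebra $\fs_0$ of $\fl$.}
\end{equation}
Let $T_\Delta(\fh)$ be the triple $(\fh/\fq,\lambda_\fh,V_\Delta(\fh))$. Isomorphisms of triples are required to be $\Delta$-equivariant.

\begin{lemma}\label{l:up}
Let $\fh\subset\fk$ be $\Delta$-stable admissible subalgebras with $\fk=\fh+\fq_\fk$. If $\fh$ is balanced, then $\fk$ is balanced and $T_\Delta(\fh)\cong T_\Delta(\fk)$.
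\end{lemma}

\begin{proof}
We have $\fq_\fh=\fh\cap\fq_\fk$ and $\fh/\fq_\fh=\fk/\fq_\fk$. Take a Levi subalgebra $\fs_1$ of $\fl_\fh$ and an $\fs_1$-stable decomposition $\fq_\fk=\fq_\fh\oplus F$. Since $F\cap\fh=0$, some $\sigma'\in\sigma+\fh^\perp$ vanishes on $F$. Then $\sigma'([\fs_1,\fq_\fk])=0$. By Lemma~\ref{l:adm}(a), $\sigma=h\sigma'$ for some $h\in e^\fh$. Thus $\fs_0=\Ad(h)\fs_1$ is a Levi subalgebra of both $\fh$ and $\fk$, and $B(\fs_0,\fq_\fk)=0$. So $\fk$ is balanced. Also $\lambda_\fh=\lambda_\fk$, since both are determined by $B|_{\fs_0}$.

The space $\fq_\fk\cap\fq_\fh^\sigma$ is orthogonal to $\fs_0+\fq_\fh=\fh$, so it lies in $\fh$. It therefore equals $\fr_\fh$, and in particular $\fr_\fk\subset\fr_\fh$. So $I=\fr_\fh/\fr_\fk$ is an isotropic $(\fs_0,\Delta)$-submodule of $U(\fk)$, with $I^\omega=\fq_\fh/\fr_\fk$. Hence $I^\omega/I=U(\fh)$. Now use \eqref{e:levi} and Lemma~\ref{l:witt}(a).
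\end{proof}

Let $\fh$ be a minimal admissible subalgebra. With $\fn_i$ as in \eqref{e:seq}, define
\begin{equation}\label{e:exchange}
\fh_0=\fh,\qquad \fh_{i+1}=\fn_i+\bigl((\fh_i+\fn_i)\cap\fn_i^\sigma\bigr).
\end{equation}
This extends the classical device, going back to Kirillov's work on nilpotent groups, of adapting a polarization to an abelian ideal. Fix $j$ with $\fg_{j-1}=\fb$.

\begin{proposition}\label{p:compare}
Let $\Delta\supset\Ad\Gamma$ be a group of automorphisms of $\fg$ that preserves $\sigma$ and $\fh$ and acts trivially on $\fg/[\fg,\fg]$.
\begin{enumerate}
\item[(a)] Each $\fh_i$ is a balanced $\Delta$-stable admissible subalgebra of $\fg_i$. Moreover $T_\Delta(\fh_i)\cong T_\Delta(\fh)$ and $\rad\fh_{i+1}\subset\rad\fh_i+\fn_i$.
\item[(b)] The subalgebra $\fk=\fh_j$ satisfies $\fk/\fn=\fp\oplus C$, where $\fp$ is a minimal $\lambda$-admissible subalgebra and $C^\beta\subset C$.
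\item[(c)] There is a $\Gamma$-equivariant isomorphism $(\fh/\fq,\lambda_\fh)\cong(\fm',\lambda')$, and with respect to it $V_\Delta(\fh)\cong\an(W;\tilde\fm',\Delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) All the spaces in \eqref{e:seq} and \eqref{e:exchange} are $\Delta$-stable. We use induction on $i$, starting from Proposition~\ref{p:min}(a). The subalgebra $\fk_i=\fh_i+\fn_i$ is admissible by Lemma~\ref{l:adm}(c), and its radical is $\rad\fh_i+\fn_i$. By Lemma~\ref{l:up}, it is balanced and has the same triple as $\fh_i$.

By Lemma~\ref{l:adm}(d), $\fh_{i+1}$ is admissible, and clearly it lies in $\fg_{i+1}$. A Levi subalgebra $\fs_0$ of $\fk_i$ orthogonal to $\rad\fk_i$ is orthogonal to $\fn_i$, so it lies in $\fh_{i+1}$. Therefore
\[
\fh_{i+1}=\fs_0\ltimes(\fh_{i+1}\cap\rad\fk_i)
\]
is balanced. Apply Lemma~\ref{l:up} to $\fh_{i+1}\subset\fk_i$.

(b) We have $\fn\subset\fk\subset\fb$, so $\fk/\fn=\fp\oplus C$ as in Lemma~\ref{l:between}. Since $X\in\fp$, we have $\bar B(\fp,\rad\fp)=0$. Hence $\fl_\fk$ is the preimage in $\fb_\nu$ of $\fp\oplus C^\beta$, and $\fr_\fk$ is the preimage of $\rad\fp\oplus C^\beta$. On $\fk/\fq_\fk=\fp/\rad\fp$, the form $\lambda_\fk([\cdot,\cdot])$ is induced by $\bar B$.

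A $\lambda$-admissible subalgebra $\fp_1\subset\fp$ is parabolic, so it contains $\rad\fp$. Its image in $\fp/\rad\fp$ is $\lambda_\fk$-admissible, directly from \eqref{e:adm}. By (a) and Proposition~\ref{p:min}(a), $\fp_1=\fp$. So $\fp$ is minimal.

(c) By (b) and Lemma~\ref{l:ss}, $\fp=\fm'\ltimes\rad\fp$. Thus $(\fk/\fq_\fk,\lambda_\fk)=(\fm',\lambda')$. The decomposition $\fq_\fk=\fn+(\fq_\fk\cap\fb_\nu)$ gives an orthogonal sum of $(\fl_\fk,\Delta)$-modules
\[
U(\fk)=W\oplus C/C^\beta .
\]
The algebra $\fl_\fk$ acts trivially on $C/C^\beta$, and so does $\Delta$, by Lemma~\ref{l:triv}. This summand therefore has a Lagrangian submodule and does not affect the anisotropic kernel. A Levi subalgebra $\fs_0$ of $\tilde\fm'$ is also one of $\fl_\fk$, and $\tilde\fm'=\fs_0+\fn_\nu$. By \eqref{e:levi} and Lemma~\ref{l:witt},
\[
V_\Delta(\fk)\cong\an(W;\fs_0,\Delta)\cong\an(W;\tilde\fm',\Delta).
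\]
Together with (a), this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Combine Proposition~\ref{p:min} with Proposition~\ref{p:compare}(c) for $\Delta=\Ad\Gamma$.
\end{proof}

\section{The optimal rank}

\begin{proof}[Proof of Theorem~\ref{t:B}]
\emph{The value is attained.} Let $\Lambda\subset E$ be maximal isotropic. Let $\fp=\fm\oplus\fu$ be a minimal $\lambda$-admissible subalgebra, where $\fu=[\fp,\rad\fp]$. By Lemma~\ref{l:between}, the preimage $\fk\subset\fb$ of $\fp\oplus\Lambda$ is admissible. The rank of $B|_\fk$ is $\dim W+\dim\cY$. Lemma~\ref{l:realize}, applied to $\fk$ and $\fn$, and \eqref{e:dim} give an admissible $\fh\subset\fk$ with
\[
\dim\cO_\fh=\dim\cY+\dim W[\fp\oplus\Lambda].
\]
By (F1), $\tilde\fu=[\tilde\fp,\rad\tilde\fp]+\fn_\nu$ acts nilpotently on $W$. So $W[\fp\oplus\Lambda]\cong W[\fm\oplus\Lambda]$ by Lemma~\ref{l:witt}(b). Now use \eqref{e:dim}.

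\smallskip
\emph{The upper bound.} Let $\fh$ be a minimal admissible subalgebra. By Theorem~\ref{t:A} and \eqref{e:dim}, it suffices to find $\Lambda$ with
\begin{equation}\label{e:goal}
\dim U(\fh)\geq\dim W[\fm\oplus\Lambda].
\end{equation}
We apply Proposition~\ref{p:compare} to a larger group $\Delta$, which records how $\fq=\rad\fh$ acts.

Let $\hat\fq$ be the algebraic hull of $\ad_\fg\fq$, and put $\ft=\{\delta\in\hat\fq:\sigma\circ\delta=0\}$. Let $\Delta$ be generated by $\Ad\Gamma$ and $\exp\ft$. The algebra $\ft$ is normalized by $\Gamma$. By (F3), it is solvable, maps $\fh$ into $\fq$, and maps $\fg$ into $[\fg,\fg]$. So Proposition~\ref{p:compare} applies. We claim that for each $i$:
\begin{equation}\label{e:T}
\text{for every $y\in\rad\fh_i$ there is $\delta\in\ft$ such that $\ad y-\delta$ is nilpotent on $\fg_i$.}
\end{equation}

Let $i=0$. The nilpotent elements of $\hat\fq$ form a subspace. By Proposition~\ref{p:min}(a), we may therefore assume that $y$ lies in $\fr$ or in the nilradical of $\fh$. In both cases $(\ad y)_s$ maps $\fh$ into $\fh\cap\ker\sigma$. By Lemma~\ref{l:adm}(e), some $e^\fh$-conjugate $y_1$ of $y$ satisfies $(\ad y_1)_s\in\ft$. Since $y-y_1\in[\fh,\fq]$, the operator
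\[
\ad y-(\ad y_1)_s=\ad(y-y_1)+(\ad y_1)_n
\]
is a sum of two nilpotent elements of $\hat\fq$, hence nilpotent.

For the inductive step, recall that $\rad\fh_{i+1}\subset\rad\fh_i+\fn_i$. The algebra $\ft+\ad(\rad\fh_i+\fn_i)$ is solvable and preserves $\fg_i$, and $\fn_i$ acts nilpotently on $\fg_i$. So (F1) gives \eqref{e:T} for $i+1$.

Now let $\fk=\fh_j$, with $\fk/\fn=\fp\oplus C$. Put $\fk_\nu=\fk\cap\fb_\nu$ and $\fq_\nu=\fq_\fk\cap\fb_\nu$, so that $\fk_\nu=\tilde\fm'+\fq_\nu$. Since $\ft$ acts trivially on $\fh/\fq\cong\fk/\fq_\fk$, it maps $\fk_\nu$ into $\fq_\nu$. The image $\fR$ of $\ft+\ad\fq_\nu$ in $\mathfrak{sp}(W)$ is therefore a solvable algebra normalized by $\fk_\nu$ and $\Delta$. These also normalize its ideal $\fN$ of nilpotent elements.

By \eqref{e:T}, $\fR$ is spanned by $\fN$ and the image of $\ft$. So a subspace of $W$ stable under $\tilde\fm'$, $\Delta$ and $\fN$ is stable under $\fk_\nu$ and $\Gamma$. By Proposition~\ref{p:compare}(c) and Lemma~\ref{l:witt},
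\[
\dim U(\fh)\geq\dim V_\Delta(\fh)=\dim\an(W;\tilde\fm',\Delta,\fN)\geq\dim W[\fp\oplus C].
\]
Since $C^\beta\subset C$, the space $C$ contains a maximal isotropic subspace $\Lambda$ of $E$. Then $\fm\oplus\Lambda\subset\fp\oplus C$, and \eqref{e:goal} follows.
\end{proof}

\section{The Jordan--H\"older theorem}

\begin{lemma}\label{l:inner}
Suppose that $\F=\C$ or that $\fg$ is splittable. Let $\fh$ be a minimal admissible subalgebra. Then every $\Gamma$-stable subspace of $U=U(\fh)$ is $\fr$-stable.
\end{lemma}

\begin{proof}
Let $\fz$ be the image of $\fr$ in $\mathfrak{sp}(U)$. By Proposition~\ref{p:min}(b), it commutes with the image of $\fl$. The nilpotent parts of its elements form a commutative Lie algebra normalized by $\fl$ and $\Gamma$. Since $U$ is anisotropic, they vanish by Lemma~\ref{l:witt}(b). So $\fz$ consists of semisimple operators.

We claim that each $z\in\fz$ is the image of some $y\in\fr$ for which $(\ad y)_s$ is inner. This is clear if $\fg$ is splittable. Let $\F=\C$. The group $\Gamma$ permutes the weights of $\fz$ in $U$, and these span $\fz^*$. So $\Gamma$ acts on $\fz$ through a finite group. It fixes no nonzero element of $\fz$, because an eigenspace of such an element with nonzero eigenvalue would be an isotropic $(\fl,\Gamma)$-submodule. Hence $\fz$ is spanned by the elements $\gamma z'-z'$ with $\gamma\in\Gamma$ and $z'\in\fz$. It is therefore the image of $\fr\cap[\fg,\fg]$, and (F2) proves the claim.

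Given such $z$ and $y$, Lemma~\ref{l:adm}(e) provides an $e^{\fh^\sigma}$-conjugate $y_1$ of $y$ with $(\ad y_1)_s=\ad y'$ and $y'\in\fg_\sigma$. Since $\fh^\sigma\subset\fl$, the element $y_1$ still acts on $U$ as $z$. Since $z$ is semisimple, so does $y'$. Thus $\fz$ lies in the image of $\fg_\sigma$, the Lie algebra of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
We have $\fl=[\fl,\fl]+\fr$. By Lemma~\ref{l:inner} and Proposition~\ref{p:min}(b), $U$ is anisotropic for $([\fl,\fl],\Gamma)$. So it equals its anisotropic kernel, which is $V$ by Theorem~\ref{t:A}. The rank is given by \eqref{e:dim}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:D}]
Part (a) is the case $d(\cO)=\frac12\dim\cO$ of Theorem~\ref{t:B}. For (b) and (c), let $\fh$ be a minimal admissible subalgebra and $\fs_0$ a Levi subalgebra of $\fl$.

(b) Here $\lambda_\fh=0$, so $\fl=\fh^\sigma$ and $U(\fh)=\fh/\fh^\sigma$. By Lemma~\ref{l:adm}(e), we may choose $\fs_0\subset\fg_\sigma$. By Lemma~\ref{l:inner}, every $\Gamma$-stable subspace of $U(\fh)$ is then $\fl$-stable. So $U(\fh)$ is anisotropic for $\Gamma$ alone. This means that $\fh^\sigma/\fg_\sigma$ is a maximal isotropic $\Gamma$-submodule of $T_\sigma\cO=\fg/\fg_\sigma$.

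(c) If $G$ is solvable, then $\fs=0$. Suppose that $\F=\C$ and $\cO$ is closed. The orbit $\cY_\fh\cong\cY$ is nilpotent, hence stable under scaling. So $f+t\lambda_\fh\in\cO_\fh$ for $t\neq0$. Extend $f$ to an $\fs_0$-invariant form $\hat f\in\fg^*$, and extend $\lambda_\fh$ to any $\hat\lambda\in\fg^*$. By Lemma~\ref{l:adm}(a), $\hat f+t\hat\lambda\in\cO$ for $t\neq0$, and hence also for $t=0$. A closed orbit is an embedded submanifold, so $\hat\lambda\in T_{\hat f}\cO=\fg_{\hat f}^\perp\subset\fs_0^\perp$. Therefore $\lambda_\fh=0$.
\end{proof}

\section{Examples and sharpness}

\begin{example}[Ideals may give nothing]
Let $\fg=\mathfrak{sp}(2n,\F)\ltimes(\F^{2n}\oplus\F z)$, where the second factor is the Heisenberg algebra. Let $\sigma=z^*+\kappa(X,\cdot)$ with $X\in\mathfrak{sp}(2n,\F)$. Each of the four ideals $\fri$ of $\fg$ satisfies $\fri+\fri^\sigma=\fg$. So all the fibres of \cite{My} are points, and iterating that construction changes nothing.

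Here $\fb=\fg$, $E=0$ and $W=\F^{2n}$. If $X$ is regular and diagonal, then $\fm$ is the diagonal Cartan subalgebra and $V=0$. Every maximal ruling is then Lagrangian, of rank $n^2+n$. If $X$ is nilpotent, then $\fm=\fs$, $V=W$ and $d(\cO)=0$.
\end{example}

\begin{example}[Theorem~\ref{t:C} fails for general real groups]\label{x:five}
Let $\fg$ have the real basis $x,y,p,q,z$, with nonzero brackets
\[
[x,y]=[p,q]=z,\qquad [x,p]=q,\qquad [x,q]=-p .
\]
Let $\sigma=z^*$. Each point of the hyperplane $\{\eta:\eta(z)=1\}$ has stabilizer $\R z$ in $\fg$, so this hyperplane is $\cO$. It is simply connected, so $\Gamma=e^{\R z}$, which acts trivially on $\fg$.

The subalgebras $\fh_1=\langle y,p,z\rangle$ and $\fh_2=\langle x,p,q,z\rangle$ are admissible: modulo $z$, the first is Lagrangian at every point of $\cO$ and the second is a hyperplane. The first is clearly minimal. A smaller admissible subalgebra of $\fh_2$ would have dimension $3$ and contain $\fh_2^\sigma=\langle x,z\rangle$. It would meet $\langle p,q\rangle$ in an $\ad x$-stable line, and there is none. So $\cO$ has maximal rulings of ranks $2$ and $1$.
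\end{example}

\begin{example}[The subspace $\Lambda$ is needed]
This example is close to the symplectic Lie algebra without Lagrangian subalgebras found in \cite{BC}. Let $\fg=\langle x,y\rangle\oplus\C^3\oplus\R z$ be the real Lie algebra with $z$ central and
\[
[x,y]=z,\quad [v,v']=\operatorname{Im}\langle v,v'\rangle z,\quad
[ax+by,v]=i\operatorname{diag}(a,b,a+2b)\,v .
\]
Let $\sigma=z^*$. Then $\dim\cO=8$, $\Gamma=e^{\R z}$, $\fb=\fg$ and $W=\C^3$. The form $\beta$ is nondegenerate on $E=\langle x,y\rangle$. Also $V=0$ and $\cY$ is a point.

For $\Lambda=\R(ax+by)$, let $n_c$ be the number of entries of $(a,b,a+2b)$ equal to $c$. For $c>0$, the corresponding isotypic component of $W$ is a Hermitian space of signature $(n_c,n_{-c})$. Hence
\[
\dim W[\Lambda]=2\sum_{c>0}|n_c-n_{-c}|.
\]
This could vanish only if one entry were zero and the other two were opposite, which forces $a=b=0$. It equals $2$ for $(a,b)=(1,-1)$. So $d(\cO)=3$, whereas the formulas of Theorem~\ref{t:C} and Corollary~\ref{c:D}(b) would give $4$.
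\end{example}

\begin{example}[The integrability condition]
In the situation of Corollary~\ref{c:D}(b), $d(\cO)$ bounds the rank of every invariant isotropic foliation. In general it bounds only the rank of rulings. The regular nilpotent orbit of $\mathfrak{sl}_3(\C)$ has $d(\cO)=0$, yet it is invariantly foliated by the affine lines $e+\C e^2$, $e\in\cO$.
\end{example}

\begin{thebibliography}{99}
\bibitem{BC} O. Baues and V. Cort\'es, \emph{Symplectic Lie groups}, Ast\'erisque 379 (2016); arXiv:1307.1629.
\bibitem{BGR} A. M. Bloch, F. Gay-Balmaz and T. S. Ratiu, Coadjoint orbits in duals of Lie algebras with admissible ideals, \emph{Sb. Math.} 208 (2017), 1421--1448.
\bibitem{Bor} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.
\bibitem{Bou} N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3}, Springer, 1989.
\bibitem{DL} E. Dade and M. Loukaki, Linear limits of irreducible characters, arXiv:math/0412385.
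\bibitem{Du} M. Duflo, Th\'eorie de Mackey pour les groupes de Lie alg\'ebriques, \emph{Acta Math.} 149 (1982), 153--213.
\bibitem{DET} C. Duval, J. Elhadad and G. M. Tuynman, Pukanszky's condition and symplectic induction, \emph{J. Differential Geom.} 36 (1992), 331--348.
\bibitem{IZ} P. Iglesias-Zemmour and F. Ziegler, Primary spaces, Mackey's obstruction, and the generalized barycentric decomposition, \emph{J. Symplectic Geom.} 13 (2015); arXiv:1203.5723.
\bibitem{My} I. V. Mykytyuk, Structure of the coadjoint orbits of Lie groups, arXiv:1007.2446 (whose numbering we follow); published as Structure of the coadjoint orbits of Lie algebras, \emph{J. Lie Theory} 22 (2012), 251--268.
\bibitem{Ra} J. H. Rawnsley, Representations of a semi-direct product by quantization, \emph{Math. Proc. Cambridge Philos. Soc.} 78 (1975), 345--350.
\bibitem{Zi} F. Ziegler, Symplectic Mackey theory, arXiv:1410.7950.
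\end{thebibliography}

\end{document}
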